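\documentclass{article}
\usepackage{amssymb,amsmath,amscd,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\mtm}{M^{-\tau}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\hk}{\hookrightarrow}
\newcommand{\la}{\longrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\med}{\medskip}

\begin{document}

\title{Atiyah duality with a strict unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^n$ be a closed smooth manifold. R.~Cohen gave two commutative ring models for the Thom spectrum of $-TM$ in which Atiyah duality is multiplicative. The first has no unit. The second has a unit, but it depends on an embedding $M\subset\br^k$ and is a spectrum over $S^k$ rather than $S^1$. We construct, with no choices, a commutative orthogonal ring spectrum with unit, $\mtm$, and a ring equivalence $\alpha:\mtm\to F(M,S)$. Both are natural for embeddings, and $\alpha$ is a genuine equivalence for every compact Lie group acting on $M$. After one point is deleted, each space of $\mtm$ is equivariantly weakly equivalent to the usual Thom space. We show that the extra point cannot be avoided, and we determine all $k$ for which it can be avoided over $S^k$. In the metastable range this happens exactly when $M$ embeds in $\br^k$.
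\end{abstract}

\section*{Introduction}

Let $M$ be a nonempty, closed, smooth manifold of dimension $n\ge1$. Write $\Th$ for the Thom spectrum of $-TM$, and $F(M,S)$ for the spectrum of unbased maps from $M$ to the sphere spectrum. Atiyah \cite{atiyah} constructed an equivalence
$$
\Th\xrightarrow{\ \simeq\ }F(M,S).
$$
The target is a commutative ring spectrum under the pointwise smash product. The source has a product and a unit up to homotopy, both given by Pontrjagin-Thom collapse maps. The problem is to make these operations strict while keeping the Thom spaces as the spaces of the spectrum.

Cohen \cite{cohen} gave two constructions. The first uses all embeddings of $M$ at once and has no unit. The second, which proves theorem 1 of \cite{cohen}, begins by fixing an embedding $M\hk\br^k$ and a tubular neighborhood. It produces a commutative ring with unit in Hovey's category \cite{hovey} of symmetric spectra over $S^k$, where the structure maps have the form $S^k\wedge R_m\to R_{1+m}$. Royer \cite{royer} simplified the second construction, and he points out that each of the two gives up either the unit or functoriality. \'Angel, Backelin and Uribe \cite{abu} adapted it to actions of finite groups. Both of these versions depend on an embedding. Moriya \cite{moriya} uses a variant without unit, and Rezk \cite{rezk} works in the homotopy category. Equivariant and fiberwise forms of the duality itself can be found in \cite{lms}, \cite{abg}, \cite{volpe}.

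Our first result gives the unit and functoriality together. It holds in ordinary orthogonal spectra, hence also in ordinary symmetric spectra, and for all compact Lie groups.

\begin{theorem}\label{one}
There is a commutative orthogonal ring spectrum with unit, $\mtm$, and a unital ring map
$$
\alpha:\mtm\to F(M,S),
$$
defined without choices, with the following properties.
\begin{enumerate}
\item[(a)] $\mtm$ is a contravariant functor of smooth embeddings, and $\alpha$ is natural. The group $\mathrm{Diff}(M)$ acts continuously on $\mtm$ by ring automorphisms.
\item[(b)] Deleting one point from each space of $\mtm$ leaves an ideal $T$, and a Riemannian metric on $M$ gives a level equivalence $j:\Th\to T$. Under $j$, the map $\alpha$ represents the Atiyah duality map. The unit, the product, and the maps induced by embeddings represent the Pontrjagin-Thom collapse maps.
\item[(c)] Let a compact Lie group $G$ act smoothly on $M$, preserving the metric. Then $j$ is an equivariant level equivalence, and both maps $\Th\to\mtm\to F(M,S)$ induce isomorphisms on $\pi_*^H$ for every closed subgroup $H\subset G$.
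\end{enumerate}
\end{theorem}

The idea is to regard the Thom space as the space of maps from $M$ to a sphere that have at most one zero, and are immersions there. Such maps form an ideal under the smash product. The extra point is the zero map. The proof does not assume Atiyah's theorem, and so it also proves equivariant Atiyah duality.

Theorem \ref{one} raises the question of whether the extra point is needed, and whether the embedding in Cohen's theorem is needed. Our second result answers both. The terms in it are made precise in definition \ref{model}. Briefly, a \emph{unital model} is a spectrum through which the unit of $F(M,S)$ factors. One of its levels \emph{is a Thom space} if it is equivariantly equivalent to the Thom space of a normal bundle, compatibly with the duality map. It is \emph{weakly} a Thom space if the comparison is only required to be an equivalence of underlying spaces.

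\begin{theorem}\label{two}
Let $M$ be connected. For every $k\ge1$ the following are equivalent.
\begin{enumerate}
\item[(1)] There is a commutative symmetric ring spectrum with unit $R$ over $S^k$, with a $\pi_*$-equivalence of ring spectra to the function spectrum of $M$, such that $R_m$ is a Thom space for all $m\ge1$.
\item[(2)] Some unital model over $S^k$ is a Thom space at some level $m\geq 1$.
\item[(3)] Some unital model over $S^k$ is weakly a Thom space at all sufficiently large levels.
\item[(4)] The identity of $M$ is normally bordant to a normal map $N\to M$ whose source embeds in $\br^k$.
\end{enumerate}
If $2k\ge3(n+1)$, these conditions hold if and only if $M$ embeds smoothly in $\br^k$.
\end{theorem}

Condition (4) fails for $k\le n$, and in particular for $k=1$. So no positive level of a unital model in ordinary symmetric spectra is a Thom space, and the one extra point in theorem \ref{one} is best possible. The last sentence of theorem \ref{two} is false without a restriction on $k$; we give an example with $n=9$ and $k=11$.

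Several of the tools come from earlier work. The map $j$ is the scanning map of \cite{mcduff} for a single point, and the rescaling in lemma \ref{zoom} is of the kind used in \cite{gmtw}. As in \cite{cohen}, the structure maps of our spectra over $S^k$ are given by multiplication with the unit. The implication $(3)\Rightarrow(4)$ uses the generalized Sullivan conjecture. The passage from (4) to an embedding is an application of Haefliger's theorem \cite{haefliger}, in the tradition of the results of Levine \cite{levine} and Browder \cite{browder} on unstable normal invariants.

The paper has three sections. In section 1 we construct the ideal $T$ and identify its spaces with Thom spaces. In section 2 we adjoin the unit and prove theorem \ref{one}. There we also give a version for topological manifolds, with or without boundary. In section 3 we prove theorem \ref{two} and discuss two examples.

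\section{The Thom spectrum as an ideal of functions}

The letters $V$ and $W$ denote finite dimensional inner product spaces, and $S^V=V\cup\infty$ is based at $\infty$. Let $G$ be a compact Lie group acting smoothly on $M$. If $X$ is an orthogonal spectrum with $G$-action, then $X(V)$ is a $G\times O(V)$-space. We call an equivariant map an \emph{equivariant equivalence} if it is a weak equivalence on the fixed points of every closed subgroup. A map of spectra that is an equivariant equivalence for all $V$ is an \emph{equivariant level equivalence}. Such a map induces isomorphisms on the groups
$$
\pi_q^H(X)=\operatorname{colim}_V\,[S^{q+V},X(V)]^H,
$$
where $V$ runs over the representations in a complete $G$-universe \cite{mm}.

Choose an invariant Riemannian metric on $M$. Let $B(V)$ be the compact manifold of pairs $(y,A)$, where $y\in M$ and $A:T_yM\to V$ is a linear isometric embedding. Let $\xi\to B(V)$ be the vector bundle with fiber $(\operatorname{im}A)^\perp$, and let
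$$
\Th(V)=\{(y,A,x):\ x\perp\operatorname{im}A\}\cup\infty
$$
be its Thom space. The structure map $S^W\wedge\Th(V)\to\Th(W\oplus V)$ sends $z\wedge(y,A,x)$ to $(y,(0,A),(z,x))$. We have $\xi\oplus TM\cong V$, and $B(V)\to M$ is a bundle of Stiefel manifolds. This is the usual orthogonal model for the Thom spectrum of $-TM$.

\med
Let $\cf(V)$ be the set of continuous maps $f:M\to S^V$ that are smooth on the open set $f^{-1}(V)$. We give it the metrizable topology in which $f_i\to f$ means that the convergence is uniform in $S^V$, and is $C^\infty$ on compact subsets of $f^{-1}(V)$. (This topology is induced by the countably many maps $f\mapsto(\psi_r(f),\psi_r(f)f)\in C^\infty(M,\br\oplus V)$, where $\psi_r$, $r=1,2,\dots$, is a smooth, compactly supported function on $V$ equal to $1$ on the ball of radius $r$.) The basepoint is the constant map $\infty$. The pairings
$$
\cf(V)\wedge\cf(W)\to\cf(V\oplus W),\qquad (f\wedge g)(y)=f(y)\wedge g(y),
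$$
and the inclusions of constant maps $c:S^V\to\cf(V)$, make $\cf$ a commutative orthogonal ring spectrum. The inclusion $\cf\to F(M,S)$ is a ring map.

\begin{lemma}\label{smooth}
The map $\cf\to F(M,S)$ is an equivariant level equivalence.
\end{lemma}

\begin{proof}
Regard $S^V$ as a round sphere. Choose a smooth $O(V)$-homotopy $\kappa_s:S^V\to S^V$, fixing $\infty$, from the identity to a map that is constant near $\infty$. Composition with $\kappa_s$ is a homotopy both on $\cf(V)$ and on $C^\infty(M,S^V)$. Composition with $\kappa_1$ maps the first space continuously to the second. So the inclusion $C^\infty(M,S^V)\to\cf(V)$ is an equivariant homotopy equivalence. The inclusion $C^\infty(M,S^V)\to F(M,S^V)$ is an equivariant equivalence by equivariant smooth approximation.
\end{proof}

\begin{definition}
Let $T^\circ(V)\subset\cf(V)$ consist of the maps with no zero. Let $Z(V)$ consist of the maps $f$ that have exactly one zero $y$, and for which $df_y$ is injective. Define $T(V)$ to be the subspace $T^\circ(V)\cup Z(V)$ of $\cf(V)$.
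\end{definition}

\begin{proposition}\label{ideal}
If $f\in T(V)$ and $g\in\cf(W)$, then $f\wedge g$ and $g\wedge f$ lie in $T$. Thus $T$ is an ideal in $\cf$, and is a commutative orthogonal ring spectrum without unit. Restriction along a smooth embedding $N\hk M$ preserves $T$.
\end{proposition}

\begin{proof}
A zero $y$ of $f\wedge g$ is a zero of $f$, and the derivative $(df_y,dg_y)$ is injective because $df_y$ is. Similarly, a zero of $f|_N$ is a zero of $f$, and the restriction of $df_y$ to $T_yN$ is injective.
\end{proof}

We now compare $T$ with $\Th$. We use the conventions $\infty+x=\infty$ for $x\in V$, and $v/0=\infty$ for $v\neq0$. Notice that $T^\circ(V)$ is open, and that the homotopy $f\mapsto f/s$, $0\le s\le1$, contracts it equivariantly to the basepoint.

Fix $\delta>0$ smaller than the injectivity radius of $M$. For a tangent vector $w$, let $\chi(w)\in[0,1]$ be a smooth function of $|w|$ that equals $1$ near $0$ and is positive exactly when $|w|<\delta$. Define $j:\Th(V)\to T(V)$ by
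\begin{equation}\label{jdef}
j(y,A,x)(\exp_yw)=x-\frac{Aw}{\chi(w)}\qquad\text{for }|w|<\delta,
\end{equation}
with value $\infty$ on the rest of $M$. Since $x\perp\operatorname{im}A$, this function has norm at least $|x|$ everywhere, so $j$ is continuous at the basepoint. The function vanishes only when $x=0$ and $w=0$, and its derivative there is $-A$. The maps $j$ are equivariant and commute with the structure maps. We write
$$
a:\Th(V)\to F(M,S^V)
$$
for the composite of $j$ with the inclusion.

For $g\in Z(V)$ with zero $y$, take the polar decomposition $-dg_y=AP$, with $A$ isometric and $P$ positive definite. Put $\rho(g)=(y,A)$. This defines an equivariant map $\rho:Z(V)\to B(V)$, and $\rho(j(y,A,0))=(y,A)$.

\begin{lemma}\label{zoom}
The identity of $Z(V)$ is equivariantly homotopic to $g\mapsto j(\rho(g),0)$, by a homotopy that changes neither the zero $y$ of $g$ nor the image of $dg_y$.
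\end{lemma}

\begin{proof}
There are three stages. Let $\chi_y:M\to[0,1]$ be the function $\exp_yw\mapsto\chi(w)$ on the $\delta$-ball about $y$, extended by zero. The first stage is $g/(1-s+s\chi_y)$, which runs from $g$ to $g/\chi_y$. From then on our maps equal $\infty$ outside this ball. On the ball the second stage is
$$
\exp_yw\longmapsto\frac{g(\exp_ysw)}{s\,\chi(w)},
$$
where $s$ runs from $1$ to $0$. The expression $g(\exp_ysw)/s$ extends smoothly to $s=0$ with value $dg_y(w)$, and it depends continuously on $g$. For $|w|\le\delta$ and $0\le s\le1$ it vanishes only at $w=0$, where its derivative is $dg_y$. So this is a homotopy in $Z(V)$, and it ends at $-APw/\chi(w)$. The third stage moves $P$ linearly to the identity.
\end{proof}

\begin{theorem}\label{level}
The map $j:\Th\to T$ is an equivariant level equivalence.
\end{theorem}

\begin{proof}
Fix $V$ and omit it from the notation. Let $E\to Z$ be the vector bundle whose fiber over a map $g$ with zero $y$ is $(\operatorname{im}dg_y)^\perp$. By lemma \ref{zoom}, the map
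\begin{equation}\label{xiE}
\xi\to E,\qquad(y,A,x)\mapsto(j(y,A,0),x),
\end{equation}
is an equivariant homotopy equivalence, and it remains one when the zero sections are removed.

Let $U\subset\cf$ be the set of those $f$ for which $|f|^2$ has a finite minimum, attained at a single point $y=y(f)$, such that the Hessian of $|f|^2$ at $y$ is positive definite and $df_y$ is injective. Then $Z\subset U\subset T$. If $f\in U$, there is a coordinate ball about $y(f)$ such that, for all $f'$ near $f$, the function $|f'|^2$ has positive definite Hessian on the ball and attains its minimum only in the interior of the ball. It follows that $U$ is open, that $y(f)$ is continuous, and that $y(f')$ is the only critical point of $|f'|^2$ in the ball.

For $f\in U$ put $y=y(f)$, $x=f(y)$ and $g=f-x$. Then $g\in Z$, with zero $y$. Also $x\perp\operatorname{im}dg_y$, because $y$ is a critical point of $|f|^2$. Hence $f\mapsto(g,x)$ is an equivariant homeomorphism from $U$ onto
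$$
E'=\{(g,x)\in E:\ g+x\in U,\ \ y(g+x)=y(g)\}.
$$
It takes $Z$ to the zero section. For every $(g,x)\in E$ the point $y(g)$ is a critical point of $|g+x|^2$, so the previous paragraph shows that $E'$ is open in $E$. Moreover
$$
|g+sx|^2=s\,|g+x|^2+(1-s)\,|g|^2-s(1-s)\,|x|^2 .
$$
If $(g,x)\in E'$, then $|g+x|^2$ and $|g|^2$ both have a unique, nondegenerate minimum at $y(g)$. Therefore $(g,sx)\in E'$ for $0\le s\le1$.

Thus shrinking the fibers preserves $E'$, and it moves any compact subset of $E$ into $E'$. It also preserves all fixed sets. So $E'\to E$ is an equivariant equivalence, and it remains one when the zero section is removed. Under the homeomorphism $U\cong E'$, the restriction of $j$ to $\xi$ is the map (\ref{xiE}). Hence
$$
j:\xi\to U\qquad\text{and}\qquad j:\xi-B\to U-Z=U\cap T^\circ
$$
are equivariant equivalences. So is $j:\Th-B\to T^\circ$, since both spaces are equivariantly contractible. We have now compared the open covers $\Th=\xi\cup(\Th-B)$ and $T=U\cup T^\circ$. The gluing theorem for weak equivalences \cite[4K.2]{hatcher}, applied to each fixed set, completes the proof.
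\end{proof}

It remains to recognize the classical maps in this model. Let $e:M\hk V$ be an embedding with normal bundle $\nu$. Let $\gamma:M^\nu\to\Th(V)$ be the Gauss map $(y,x)\mapsto(y,A_y,x)$, where $A_y$ is the isometric part of $de_y$. Consider the based map
$$
a_e:S^V\to T(V),\qquad a_e(z)(y)=z-e(y).
$$
It carries $S^V-e(M)$ into the contractible space $T^\circ(V)$. The pair $(S^V,S^V-e(M))$ has cofiber $M^\nu$, and the induced map $M^\nu\to F(M,S^V)$ is the duality map of Alexander and Atiyah, as recalled in \cite[section 1]{cohen}.

\begin{proposition}\label{classical}
The map $a_e$ is homotopic to the composite
$$
S^V\xrightarrow{\text{collapse}}M^\nu\xrightarrow{\ \gamma\ }\Th(V)\xrightarrow{\ j\ }T(V)
$$
through based maps carrying $S^V-e(M)$ into $T^\circ(V)$. If $e$ is equivariant, so is the homotopy.
\end{proposition}

\begin{proof}
Put $g_y=e(y)-e\in Z(V)$, and let $g_{y,s}$ be the path from $g_y$ to $j(y,A_y,0)$ given by lemma \ref{zoom}. By compactness there is an $\eps>0$ such that $(g_{y,s},x)\in E'$ for all $y$, all $s$, and all $x\in\nu_y$ with $|x|\le\eps$. We may assume that the points $e(y)+x$ with $|x|\leq\eps$ form a tubular neighborhood. Let $\lambda=1-|x|/\eps$ on this neighborhood, and $\lambda=0$ on the rest of $S^V$.

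The homotopy $a_e/(1-s+s\lambda)$ ends at the map that equals $(g_y+x)/\lambda$ on the neighborhood and $\infty$ elsewhere. Continue with $(g_{y,s}+x)/\lambda$. This ends at the map whose value at $e(y)+x$ is the function
$$
\exp_yw\longmapsto \frac{x}{\lambda}-\frac{A_yw}{\lambda\,\chi(w)}.
$$
Finally, move the second $\lambda$ linearly to $1$. The result is $j(y,A_y,x/\lambda)$, which is the stated composite. At no stage does a zero appear unless $x=0$.
\end{proof}

So $a_e$, as a map of pairs, represents $j\gamma$, and $a\gamma$ is the classical duality map. Now let $e':M\hk V'$ be a second embedding, and let $N\subset M$ be a closed submanifold. There are identities
\begin{equation}\label{collapse}
a_e(z)\wedge a_{e'}(z')=a_{(e,e')}(z,z'),\qquad a_e(z)|_N=a_{e|_N}(z).
\end{equation}
In the first, we pass from the complement of $e(M)\times e'(M)$ to the larger complement of its diagonal. On cofibers this is the collapse $M^\nu\wedge M^{\nu'}\to M^{\nu\oplus\nu'\oplus TM}$, which is the product used in \cite{cohen}. In the same way, the second identity shows that restriction to $N$ represents the collapse from the tubular neighborhood of $e(M)$ to that of $e(N)$.

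\section{The unit and a proof of theorem \ref{one}}

A nonzero constant map has no zeros, and so it lies in $T(V)$. The unit $c:S^V\to\cf(V)$ therefore fails to land in $T(V)$ at only one point. We add that point.

\begin{definition}
Let $\mtm(V)$ be the subspace $T(V)\cup\{0\}$ of $\cf(V)$, where $0$ is the constant map at the origin. Let $\alpha:\mtm(V)\to F(M,S^V)$ be the inclusion.
\end{definition}

These spaces contain all constant maps. They are closed under products, by proposition \ref{ideal} and the equation $0\wedge0=0$. Hence $\mtm$ is a subring of $\cf$. It is a commutative orthogonal ring spectrum with unit, and $\alpha$ is a unital ring map. We next show that the new point does not change the stable homotopy type.

\begin{proposition}\label{stable}
The inclusions $T\to\mtm\to\cf$ induce isomorphisms on $\pi_*^H$ for every closed subgroup $H\subset G$.
\end{proposition}

\begin{proof}
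By the Mostow-Palais theorem there is an equivariant embedding $e:M\hk W$ into a representation of $G$. For $z\in S^W$, the function $z-se$ lies in $T(W)$ when $0<s\le1$, and it is constant when $s=0$. So
\begin{equation}\label{unit}
(s,z)\longmapsto z-se
\end{equation}
is a based $G$-homotopy in $\mtm(W)$ from the unit $c$ to $a_e$.

Let $X$ be any of $T$, $\mtm$, $\cf$. Each is a module over $\mtm$, so we obtain compatible $G$-homotopies
$$
h_s:S^W\wedge X(V)\to X(W\oplus V),\qquad h_s(z\wedge f)=(z-se)\wedge f.
$$
Here $h_0$ is the structure map. By proposition \ref{ideal}, $h_1$ takes its values in $T(W\oplus V)$.

An $H$-map $\phi:S^{q+V}\to X(V)$ represents the same stable class as $h_0(1\wedge\phi)$, and hence as $h_1(1\wedge\phi)$. So $\pi_q^H(T)\to\pi_q^H(X)$ is onto. Suppose that $\phi:S^{q+V}\to T(V)$ represents a class in the kernel. After enlarging $V$, it has a null homotopy in $X(V)$. Applying $h_1$ gives a null homotopy of $h_1(1\wedge\phi)$ in $T(W\oplus V)$. This map is homotopic to $h_0(1\wedge\phi)$ within $T(W\oplus V)$, so the class of $\phi$ is zero.
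\end{proof}

\begin{proof}[Proof of theorem \ref{one}]
The definitions of $\mtm$ and $\alpha$ use only the smooth structure of $M$. Composition with an embedding preserves $T$, constants and products, and it is jointly continuous in the function and the embedding. This proves (a). Part (b) follows from theorem \ref{level}, proposition \ref{classical}, the identities (\ref{collapse}), and, for the unit, the homotopy (\ref{unit}). Part (c) follows from theorem \ref{level}, proposition \ref{stable} and lemma \ref{smooth}.
\end{proof}

\noindent\textbf{Remark.} As a map of strictly commutative orthogonal ring $G$-spectra, $\alpha$ preserves norms and power operations. By (a), a smooth fiber bundle with fiber $M$ has an associated bundle of commutative ring spectra with fiber $\mtm$, and $\alpha$ defines a fiberwise ring equivalence on it.

\med
The proof of proposition \ref{stable} makes almost no use of smoothness. Let $K$ be a compact $G$-ENR, for example a compact topological manifold, possibly with boundary, with a locally linear action. Let $K^{-\tau}_{top}(V)\subset F(K,S^V)$ consist of $0$ and the continuous maps with at most one zero. For an equivariant embedding $e:K\hk W$, let $C_e$ be the unreduced mapping cone of $W-e(K)\to W$. If $K$ is a closed manifold and $e$ has a normal bundle, then $C_e$ is equivalent to its Thom space. The formula $z\mapsto z-e$, with the contraction $f\mapsto f/s$ on the cone, defines a map $a_e:C_e\to K^{-\tau}_{top}(W)$.

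\begin{proposition}
$K^{-\tau}_{top}$ is a commutative orthogonal ring spectrum with unit, contravariantly functorial for continuous injections. The ring map $K^{-\tau}_{top}\to F(K,S)$, and the map $\Sigma^{-W}C_e\to K^{-\tau}_{top}$ adjoint to $a_e$, induce isomorphisms on all $\pi_*^H$.
\end{proposition}

\begin{proof}
The maps with at most one zero form an ideal in $F(K,S)$, and this ideal contains $z-se$ for $s>0$. The proof of proposition \ref{stable} therefore applies to the first map. The composite $\Sigma^{-W}C_e\to F(K,S)$ is adjoint to the difference pairing, which is a $W$-duality between $C_e$ and $K_+$ by \cite[III.4.1]{lms}. The statement for the second map follows.
\end{proof}

In this generality we claim only a stable comparison with the Thom spectrum, and not the levelwise comparison of theorem \ref{level}.

\section{Unital Thom spectra over $S^k$ and a proof of theorem \ref{two}}

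In this section $M$ is connected and $G$ is trivial. Let $S(k)$ be the symmetric sequence $\{S^{km}\}$, where $\Sigma_m$ permutes the $m$ factors of $\br^{km}=(\br^k)^m$. A symmetric spectrum over $S^k$ is an $S(k)$-module \cite{hovey}. The function spectrum of $M$ in this category has spaces $F(M,S^{km})$ and unit $c$.

A $\Sigma_m$-map $B'\to B(\br^{km})$ amounts to an invariant map $g:B'\to M$, together with an equivariant bundle $\eta$ and an equivariant isometry $\eta\oplus g^*TM\cong\br^{km}$. When $B'$ is a $\Sigma_m$-CW complex, we call the Thom space $X$ of $\eta$ a \emph{normal Thom space}. It has a duality map $a_X:X\to\Th(\br^{km})\xrightarrow{a}F(M,S^{km})$. The Thom spaces of families of embeddings used in \cite{cohen} are examples.

\begin{definition}\label{model}
A \emph{unital model} over $S^k$ is a symmetric spectrum $R$ over $S^k$, with a map $u:S(k)\to R$ and based $\Sigma_m$-maps $\alpha_m:R_m\to F(M,S^{km})$, such that $\alpha_mu_m\simeq c$.

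We say that $R_m$ \emph{is a Thom space} if there is a normal Thom space $X$ and an equivariant equivalence $\phi:X\to R_m$ with $\alpha_m\phi\simeq a_X$.

We say that $R_m$ is \emph{weakly a Thom space} if there is a normal Thom space $X$ and a $\Sigma_m$-map $\phi:(E\Sigma_m)_+\wedge X\to R_m$, which is a weak equivalence of underlying spaces, with $\alpha_m\phi\simeq a_X\circ\mathrm{pr}$.

All maps and homotopies here are based and $\Sigma_m$-equivariant.
\end{definition}

A unital model need not have a product. In condition (1) of theorem \ref{two}, the maps $u$ and $\alpha_m$ are the unit and the given ring equivalence. We will relate all the conditions of the theorem to the following one:
\begin{equation*}
\text{there is a based map } h:S^k\to\Th(\br^k)\text{ with } ah\simeq c:S^k\to F(M,S^k).\tag{$*$}
\end{equation*}

A \emph{normal map} is a map $g:N\to M$ from a closed $n$-manifold, together with a stable isomorphism $TN\cong g^*TM$. Let $\Omega$ be the bordism group of normal maps. Write $Q=\Omega^\infty\Sigma^\infty$. By the Pontrjagin-Thom theorem and theorem \ref{one},
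$$
\Omega\cong\pi_0(\Th)\cong\pi_0F(M,S)=\pi_kF(M,QS^k).
$$
This is a finitely generated abelian group. By proposition \ref{classical} and (\ref{unit}), the class of the identity of $M$ corresponds to the class of $c$. We denote it by $1$. Let $\sigma:\pi_k\Th(\br^k)\to\Omega$ be stabilization.

\begin{proposition}\label{bordism}
Condition (4), the condition $1\in\operatorname{im}\sigma$, and $(*)$ are equivalent.
\end{proposition}

\begin{proof}
By transversality, elements of $\pi_k\Th(\br^k)$ are represented by closed $n$-manifolds $N\subset\br^k$ with a map $g:N\to M$ and a trivialization of the rank $k$ bundle $\nu_N\oplus g^*TM$. If $N$ is nonempty, then $k>n$. Since $O/O(k)$ is $(k-1)$-connected, every stable trivialization of this bundle then comes from an actual one. So (4) holds if and only if $1\in\operatorname{im}\sigma$. Clearly $(*)$ implies $1\in\operatorname{im}\sigma$.

Conversely, suppose $\sigma[h]=1$. The corresponding manifold $N$ is nonempty, since $g$ has odd degree. So $k\ge n+1$. The difference $d=[ah]-[c]\in[S^k\wedge M_+,S^k]$ is stably zero. If $k\ge n+2$, then $d=0$ by the Freudenthal theorem.

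Now let $k=n+1$. We may give $S^k\wedge M_+$ a single top cell, of dimension $2k-1$. The fiber of $S^k\to QS^k$ is $(2k-2)$-connected. Hence $d$ is the collapse onto the top cell followed by a stably trivial element of $\pi_{2k-1}(S^k)$, that is, by a multiple of the Whitehead square $[\iota_k,\iota_k]$. Recall that $[\iota_k,\iota_k]=\pm J(\theta)$, where $\theta\in\pi_{k-1}SO(k)$ classifies the tangent bundle of $S^k$ \cite{jw}.

By (\ref{jdef}), the class $[ah]$ is represented by the graph of $g$ in $\br^k\times M$, framed by the trivialization of $\nu_N\oplus g^*TM$. Change this trivialization over a disk in $N$ by $r\theta$, where $r\in\bz$. This forms the connected sum with a small sphere whose framing is twisted by $\pm r\theta$. It therefore changes $[ah]$ by $\pm rJ(\theta)$ on the top cell. For a suitable $r$ we obtain $d=0$.
\end{proof}

We now construct ring spectra from $(*)$. The point is that $S(k)$ is the free commutative monoid in symmetric sequences on one copy of $S^k$ in level one. So a unit is determined by its first level, and there it is subject to no relations.

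\begin{proposition}\label{exist}
Condition $(*)$ implies condition (1).
\end{proposition}

\begin{proof}
By $(*)$ and lemma \ref{smooth}, there is a based family of paths $\omega_t:[0,1]\to\cf(\br^k)$, for $t\in S^k$, with $\omega_t(0)=jh(t)$ and $\omega_t(1)=c(t)$. Put $R_0=S^0$, and for $m\ge1$ put
$$
R_m=\{\omega:[0,1]\to\cf(\br^{km})\ :\ \omega(0)\in T(\br^{km})\}.
$$
The pointwise smash product of paths makes $R$ a commutative monoid in symmetric sequences. Define
$$
u_m(t_1\wedge\dots\wedge t_m)=\omega_{t_1}\wedge\dots\wedge\omega_{t_m},\qquad\alpha_m(\omega)=\omega(1).
$$
Both are maps of commutative monoids, and $\alpha u=c$. So $R$ is a commutative ring spectrum with unit over $S^k$, and $\alpha$ is a ring map.

The inclusion of constant paths, $i_m:T(\br^{km})\to R_m$, is an equivariant homotopy equivalence, and $\alpha_mi_mj=a$. By theorem \ref{level}, $R_m$ is a Thom space for every $m\ge1$.

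The maps $i_m$ commute with the structure maps up to homotopy. Indeed, for $f\in T(\br^{km})$ the path $r\mapsto\omega_t(\max(r,s))\wedge f$ lies in $R_{1+m}$ by proposition \ref{ideal}. It equals $u_1(t)\wedge i_m(f)$ for $s=0$, and $i_{1+m}(c(t)\wedge f)$ for $s=1$. Hence the $i_m$ induce an isomorphism $\pi_*T\cong\pi_*R$. Since $\alpha_mi_m$ is the inclusion, proposition \ref{stable} and lemma \ref{smooth} show that $\alpha$ is a $\pi_*$-equivalence.
\end{proof}

For the converse we pass to fixed points. If $P\subset\Sigma_m$ is a transitive subgroup and $V=\br^{km}$, then $V^P\cong\br^k$. The map $a:\Th(V)\to F(M,S^V)$ restricts on $P$-fixed points to $a:\Th(\br^k)\to F(M,S^k)$.

Under hypothesis (3) only homotopy fixed points are available. For a prime $p$, write $\widehat Y$ for the Bousfield-Kan $p$-completion of a space $Y$ \cite{bk}. The generalized Sullivan conjecture, proved in \cite{carlsson}, \cite{dmn}, \cite{lannes}, is the following statement. If $P$ is a finite $p$-group and $Y$ is a finite $P$-CW complex, then the natural map
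\begin{equation}\label{sullivan}
\widehat{Y^P}\la(\widehat Y)^{hP}
\end{equation}
is a weak equivalence.

We also use two standard properties of completion. First, the natural map $\widehat X\times M\to\widehat{X\times M}$ \cite[I.7]{bk} extends any map $X\to F(M,Y)$ to a map $\widehat X\to F(M,\widehat Y)$, naturally in $X$ and $Y$. Second, if $Y$ is nilpotent of finite type and $k\ge2$, then $\pi_k\widehat Y=\pi_kY\otimes\bz_p$, where $\bz_p$ denotes the $p$-adic integers. Induction over the cells of $M$ then gives $\pi_kF(M,\widehat{QS^k})=\Omega\otimes\bz_p$.

\begin{proposition}\label{necessary}
Each of the conditions (2) and (3) implies condition (4).
\end{proposition}

\begin{proof}
Write $Y=\Th(\br^k)$. Suppose that $R_m$ is a Thom space. The map $u_m^{\Sigma_m}:S^k\to R_m^{\Sigma_m}$ lifts up to homotopy to $X^{\Sigma_m}$. Its composite with $X^{\Sigma_m}\to Y$ satisfies $(*)$. So (2) implies (4), by proposition \ref{bordism}.

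Now assume (3), and fix a prime $p$. Choose a power $m$ of $p$ such that $R_m$ is weakly a Thom space. Let $P\subset\Sigma_m$ be generated by an $m$-cycle, and put $V=\br^{km}$. The space $(E\Sigma_m)_+\wedge S^V$ is built from its basepoint by attaching free cells. So its map to $R_m$ lifts through $\phi$ up to equivariant homotopy. This gives an equivariant map $(E\Sigma_m)_+\wedge S^V\to\Th(V)$ whose composite with $a$ is equivariantly homotopic to $c\circ\mathrm{pr}$. Restricting to $(S^V)^P=S^k$, we obtain a class in $\pi_k(\Th(V)^{hP})$ whose image in $\pi_k(F(M,S^V)^{hP})$ is the class of $c$. Consider the commutative diagram
$$
\begin{CD}
\widehat Y @>>> F(M,\widehat{S^k})\\
@VVV @VVV\\
(\widehat{\Th(V)})^{hP} @>>> F\big(M,(\widehat{S^V})^{hP}\big).
\end{CD}
$$
Both vertical maps are weak equivalences by (\ref{sullivan}). Hence for every prime $p$ there is a class $h_p\in\pi_k\widehat Y$ that maps to the class of $c$ in $\pi_kF(M,\widehat{S^k})$. In particular, let $ev:Y\to S^k$ be $a$ followed by evaluation at a point of $M$. Then
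\begin{equation}\label{degree}
\widehat{ev}_*(h_p)=1\in\pi_k\widehat{S^k}=\bz_p .
\end{equation}
There are three cases.

\med
\emph{Case $k\le n$.} Here $Y$ is a point or $B(\br^k)_+$. Its basepoint is a path component, so $\pi_k\widehat Y=0$. This contradicts (\ref{degree}), and the case does not occur.

\med
\emph{Case $k\ge n+2$.} Here $Y$ is a simply connected finite complex, so $h_p\in\pi_kY\otimes\bz_p$. Thus the class of $1$ in the finitely generated group $\operatorname{coker}\sigma$ vanishes after tensoring with $\bz_p$, for every $p$. It is therefore zero, and (4) follows from proposition \ref{bordism}.

\med
\emph{Case $k=n+1$.} Here $\xi$ is a line bundle over $B=B(\br^k)$, and $w_1(\xi)$ is the pullback of $w_1(M)$. The space $B$ is connected, since it fibers over $M$ with fiber $SO(k)$.

We first show that $M$ is orientable. Let $t$ be the mod $2$ Thom class of $\xi$, and let $\mu$ generate $H^n(M;\bbf_2)$. The map $ev$ is transverse to $0$, and $ev^{-1}(0)$ is one fiber of $B\to M$, lying in the zero section. So $ev$ pulls the mod $2$ fundamental class of $S^k$ back to $t\mu$. If $w_1(M)\ne0$, then $\mu=w_1(M)z$ for some $z$ by Poincar\'e duality, and $t\mu=t\cdot(tz)$. The map $Y\to S^k\to K(\bbf_2,k)$ would then factor through $K(\bbf_2,1)\times K(\bbf_2,k-1)$. This space is $2$-complete and has $\pi_k=0$, which contradicts (\ref{degree}) for $p=2$.

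So $\xi$ is trivial, and $Y\simeq S^1\vee\Sigma B$. Since $F(M,QS^k)$ is an $H$-space, the map $Y\to F(M,QS^k)$ extends over $Y'=S^1\times\Sigma B$. The map $\pi_kY\to\pi_kY'$ is onto, so these two groups have the same image in $\Omega$. As $Y'$ is a nilpotent finite complex, the argument of the previous case applies to the images of the classes $h_p$ in $\pi_k\widehat{Y'}$.
\end{proof}

Finally we relate $(*)$ to embeddings of $M$ itself. Haefliger \cite{haefliger} proved that if $2k\ge3(n+1)$, and there is a map $M\times M-\Delta\to S^{k-1}$ taking the interchange of factors to the antipodal map, then $M$ embeds smoothly in $\br^k$. The ideal $T$ gives a direct way to produce such a map.

\begin{proposition}\label{embed}
If $(*)$ holds and $k\ge n+2$, there is a $\bz/2$-equivariant map $M\times M-\Delta\to S^{k-1}$.
\end{proposition}

\begin{proof}
Let $C=M\times M-\Delta$ and $V=\br^k$. Under the interchange of summands, $V\oplus V$ splits as the diagonal $V$ plus the antidiagonal $V^-$, on which the involution is $-1$. Let $L=\Omega^VS^{V\oplus V^-}$, and regard $S^{V^-}$ as a subspace of $L$ by suspension. A based map $f:S^V\to F(M,S^V)$ determines an equivariant map
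$$
f^{(2)}:C\to L,\qquad f^{(2)}(y,y')(t)=f(t)(y)\wedge f(t)(y').
$$
For $f=c$ this is the constant map at $0\in S^{V^-}\subset L$. For $f=ah$, each function $f(t)$ has at most one zero. So $f^{(2)}$ takes values in the space of based maps to $S^{V\oplus V}-\{0\}$, and this space contracts equivariantly to the basepoint $\infty\in L$.

A homotopy from $c$ to $ah$, followed by this contraction, gives an equivariant map from $C$ to the space $\Lambda$ of paths in $L$ from $0$ to $\infty$. Sending a unit vector to the ray through it defines an equivariant map $S(V^-)\to\Lambda$. Its underlying map is equivalent to the suspension map $S^{k-1}\to\Omega^{k+1}S^{2k}$, which is $(2k-3)$-connected by the Freudenthal theorem. Now $C$ is a free $\bz/2$-complex of dimension $2n\le2k-4$. So the map $C\to\Lambda$ lifts to $S(V^-)$ up to equivariant homotopy.
\end{proof}

\begin{proof}[Proof of theorem \ref{two}]
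Condition (1) implies (2) and (3) by definition. Each of these implies (4) by proposition \ref{necessary}, and (4) implies (1) by propositions \ref{bordism} and \ref{exist}. If $M$ embeds in $\br^k$, then (4) holds with $N=M$. Conversely, suppose that (4) holds and $2k\ge3(n+1)$. Then $k\ge n+2$, so $M$ embeds in $\br^k$ by propositions \ref{bordism} and \ref{embed} and Haefliger's theorem.
\end{proof}

We close with two examples. First let $M=\br P^n$, where $n\ge8$ is a power of $2$. Its normal Stiefel-Whitney class of degree $n-1$ is nonzero, so it does not embed in $\br^{2n-1}$. The value $k=2n-1$ lies in the metastable range, and condition (4) persists when $k$ increases. Hence the conditions of theorem \ref{two} hold exactly when $k\ge2n$. For these manifolds the sphere $S^{2n}$, which Whitney's theorem supplies for Cohen's construction, cannot be replaced by a smaller one.

Next let $N=S^3\times S^3\times S^3$ with its Lie framing. It is a hypersurface in $\br^{10}$, and it represents $\nu^3\in\pi_9^s$, which is not in the image of $J$ \cite{toda}. By \cite{km}, $N$ is framed bordant to a homotopy sphere $M$. The framing of $M$ identifies $\Omega$ with $\pi_9^s\oplus\bz$, the second coordinate being the degree. The identity of $M$ and a degree one map $N\to M$ both represent $(\nu^3,1)$. So the conditions of theorem \ref{two} hold for all $k\ge10$. If $M$ embedded in $\br^{11}$, it would bound a Seifert hypersurface, and so one of its framings would be null bordant. The classes of two framings of a homotopy sphere differ by an element of the image of $J$, so this is impossible. Thus outside the metastable range, theorem \ref{two} gives unital Thom spectra over $S^k$ even when there is no embedding $M\hk\br^k$ from which to build them.

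\end{document}
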